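\documentclass[10pt]{article}
\usepackage{amsmath, amssymb, amsfonts, amsthm}
\title{Local permutation stability via locally inner automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmrk}[thm]{Remark}
\newtheorem{qu}[thm]{Question}

\DeclareMathOperator{\FAlt}{FAlt}
\DeclareMathOperator{\FSym}{FSym}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\maketitle

\begin{abstract}
We give a short, elementary proof of Bradford's theorem that continuum-many
finitely generated groups are locally stable in permutations but not weakly stable.
Our examples are semidirect products of the finitary symmetric group
with a free group of rank two.
The free group acts by locally inner automorphisms,
and this reduces local stability to two counting arguments
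about actions of finite groups.
The proof uses neither invariant random subgroups
nor the stability of virtually free groups.
A variant of the construction gives amenable examples.
\end{abstract}

\section{Introduction}

A group is \emph{stable in permutations} if its approximate actions
on finite sets can be perturbed to true actions.
Among sofic groups this property forces residual finiteness \cite{ArPa,GlRi}.
Bradford \cite{Brad} introduced the weaker property of \emph{local stability},
in which the perturbation need only satisfy longer and longer finite lists of relations.
It forces a sofic group only to be locally embeddable into finite groups (LEF),
and he showed that it holds for continuum-many finitely generated groups
which are not even weakly stable.
Our purpose is to prove that theorem directly from the definitions.
The only fact about infinite groups that the proof imports
is the residual finiteness of free groups.

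\subsection{Terminology and statement of results}

We follow the terminology of \cite{Brad}.
For $\alpha,\beta\in\Sym(k)$, the Hamming distance $d_k(\alpha,\beta)$
is the proportion of points of $[k]=\{1,\ldots,k\}$
at which $\alpha$ and $\beta$ differ.
Given sequences $\alpha_n,\beta_n\in\Sym(k_n)$, we write
$\alpha_n\approx\beta_n$ if $d_{k_n}(\alpha_n,\beta_n)\to 0$.
Let $\Gamma$ be a countable group.

\begin{defn}
A sequence of maps $\phi_n:\Gamma\to\Sym(k_n)$ is:
\begin{itemize}
\item[(i)] an \emph{almost-homomorphism} if
$\phi_n(g)\phi_n(h)\approx\phi_n(gh)$ for all $g,h\in\Gamma$;
\item[(ii)] a \emph{partial homomorphism} if, for each $g,h\in\Gamma$,
the equality $\phi_n(g)\phi_n(h)=\phi_n(gh)$ holds for all large $n$
(we use this term for other target groups too);
\item[(iii)] \emph{separating} if $d_{k_n}(\phi_n(g),\id)\to 1$ for all $g\neq e$;
\item[(iv)] \emph{close} to a sequence $\psi_n:\Gamma\to\Sym(k_n)$ if
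$\phi_n(g)\approx\psi_n(g)$ for all $g\in\Gamma$.
\end{itemize}
\end{defn}

\begin{defn}
We call $\Gamma$ \emph{locally stable} if each of its almost-homomorphisms
is close to a partial homomorphism;
\emph{weakly stable} if each of its separating almost-homomorphisms
is close to a sequence of homomorphisms;
and \emph{LEF} if it has a separating partial homomorphism.
\end{defn}

The following is Theorem 1.6 of \cite{Brad}, the main result of that paper.

\begin{thm} \label{MainThm}
The finitely generated groups which are locally stable and not weakly stable
fall into continuum-many isomorphism classes.
\end{thm}

An automorphism of a group $L$ is \emph{locally inner} if, on each finite subset of $L$,
it agrees with conjugation by some element of $L$.
We obtain Theorem \ref{MainThm} from the following criterion.

\begin{thm}[Propositions \ref{LocStabProp} and \ref{LEFProp}] \label{CritThm}
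Let $L$ be a countable locally finite group, and let $\mathbb{F}$ be a free group
of finite rank acting on $L$ by locally inner automorphisms.
Then $L\rtimes\mathbb{F}$ is locally stable and LEF.
\end{thm}

We apply this to the group $L=\FSym(\mathbb{Z})$ of finitely supported permutations
of $\mathbb{Z}$, on which every permutation of $\mathbb{Z}$ induces a locally inner
automorphism. One free generator acts as the shift,
which makes the semidirect product finitely generated and not residually finite.
A second acts as an arbitrary permutation, which supplies the continuum.

Bradford's examples are the derived subgroups of topological full groups
of minimal subshifts. His proof develops a criterion in terms of invariant random
subgroups, modelled on that of Becker, Lubotzky and Thom \cite{BeLuTh}.
It then applies the criterion using the amenability theorem of Juschenko and Monod
\cite{JusMon}, Zheng's classification of invariant random subgroups \cite{Zheng},
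and the finite approximations of Grigorchuk and Medynets \cite{GrigMedy}.

The work closest to ours is that of Willis \cite{Willis},
whose Theorem 1.2 gives local stability for every countable group acting on a tree
with locally finite vertex stabilizers.
This includes all the groups in Theorem \ref{CritThm},
so what we offer is a simpler proof, and not a new class of locally stable groups.
Willis uses Bass--Serre theory to express such a group as a direct limit of
virtually free groups, and then invokes the theorem of Lazarovich and Levit
\cite{LazLev} that finitely generated virtually free groups are stable.
The difficulty in that theorem is that, once an approximate action has been corrected
on the finite vertex groups, the two resulting actions of an edge group
need not be isomorphic. To repair this, Lazarovich and Levit find a nearby
nonnegative integer solution to a linear system in the orbit multiplicities,
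and then rebuild the vertex actions to realize it.
Our observation is that for locally inner automorphisms there is nothing to repair:
the two actions are conjugate by an element of the finite group already corrected.
This removes the linear system and the rebuilding,
and there is then no need to introduce virtually free groups at all.

Several of our ingredients are familiar.
Lemma \ref{FiniteLem} is due to Glebsky and Rivera \cite{GlRi},
and the cancellation argument in Lemma \ref{CommLem} is used by
Arzhantseva and P\u{a}unescu in \cite[Section 4]{ArPa2}.
The diagonal argument in Proposition \ref{LocStabProp} is the one by which
local stability passes to limits in \cite{Brad,FGS,Willis}.
Dogon, Levit and Vigdorovich \cite{DLV} use locally inner actions,
including that of $\Sym(\mathbb{Z})$ on $\FSym(\mathbb{Z})$,
in their work on characters and (local) Hilbert--Schmidt stability.
Our groups are \emph{symmetric enrichments}; for the LEF property of such groups
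see \cite{BradExt,VerGor}.
We prove that they are not residually finite by adapting Gruenberg's argument
for wreath products \cite{Gru}.

Section \ref{PrelimSect} contains the two lemmas on finite groups.
We prove Theorem \ref{CritThm} in Section \ref{InnerSect} and
Theorem \ref{MainThm} in Section \ref{EnrichSect}.
Section \ref{ConcSect}, on which the proof does not depend,
gives amenable examples and a question.

\section{Preliminaries} \label{PrelimSect}

Groups act on the left. The Hamming metric is bi-invariant, so the equivalence relation
$\approx$ respects products and inverses.
Hence two almost-homomorphisms $(\phi_n)$ and $(\psi_n)$ are close as soon as
$\phi_n(g)\approx\psi_n(g)$ for all $g$ in a generating set.

\begin{lem} \label{FiniteLem}
Every almost-homomorphism $\phi_n:K\to\Sym(k_n)$ of a finite group $K$
is close to a sequence of homomorphisms $\rho_n:K\to\Sym(k_n)$.
\end{lem}

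\begin{proof}
Let $Y_n$ be the set of $x\in[k_n]$ such that
$\phi_n(g)\phi_n(h)x=\phi_n(gh)x$ for all $g,h\in K$.
As $K$ is finite, $|Y_n|/k_n\to 1$.
For $x\in Y_n$ and $a,g,h\in K$ we have:
\begin{equation*}
\phi_n(g)\phi_n(h)\phi_n(a)x=\phi_n(g)\phi_n(ha)x=\phi_n(gha)x=\phi_n(gh)\phi_n(a)x,
\end{equation*}
so $\phi_n(a)x\in Y_n$. Thus $\phi_n$ restricts to an action of $K$ on $Y_n$.
Let $\rho_n$ be this action on $Y_n$ and the trivial action on its complement.
\end{proof}

\begin{lem} \label{CommLem}
Let $A$ be a finite group and let $\rho_n:A\to\Sym(k_n)$ be homomorphisms.
Suppose $u_n\in\Sym(k_n)$ satisfies $u_n\rho_n(a)\approx\rho_n(a)u_n$ for all $a\in A$.
Then there exist $v_n\approx u_n$ such that $v_n$ commutes with $\rho_n(A)$ for every $n$.
\end{lem}

\begin{proof}
Regard $[k_n]$ as an $A$-set via $\rho_n$, and let $Z_n$ be the set of $x\in[k_n]$
such that $u_n(ax)=au_n(x)$ for all $a\in A$. Then $|Z_n|/k_n\to 1$.
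For $x\in Z_n$ and $a,b\in A$ we have $u_n(abx)=abu_n(x)=au_n(bx)$, so $bx\in Z_n$.
Thus $u_n$ restricts to an isomorphism of $A$-sets $Z_n\to u_n(Z_n)$.
The complements $[k_n]\setminus Z_n$ and $[k_n]\setminus u_n(Z_n)$
therefore contain the same number of orbits of each isomorphism type,
so they are isomorphic too.
Let $v_n$ be $u_n$ on $Z_n$, and any such isomorphism on the complement.
\end{proof}

\section{Locally inner extensions} \label{InnerSect}

In this section $\Gamma=L\rtimes\mathbb{F}$ is as in Theorem \ref{CritThm},
and $S$ is a basis of $\mathbb{F}$.
Choose finite subgroups $K_1\leq K_2\leq\cdots$ with union $L$,
and elements $c_{s,m}\in K_{m+1}$, such that:
\begin{equation} \label{InnerEqn}
sas^{-1}=c_{s,m}\,a\,c_{s,m}^{-1}\quad\text{for all }s\in S\text{ and }a\in K_m.
\end{equation}
To do so, start with $K_1=\{e\}$. Given $K_m$, the $c_{s,m}$ exist because the action
is locally inner, and we let $K_{m+1}$ be generated by $K_m$, the $c_{s,m}$,
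and the $m$th term of an enumeration of $L$.

By an \emph{$m$-model} in a group $G$ we mean a pair of homomorphisms
$\rho:K_{m+1}\to G$ and $\tau:\mathbb{F}\to G$ such that:
\begin{equation*}
\tau(s)\rho(a)\tau(s)^{-1}=\rho(sas^{-1})\quad\text{for all }s\in S\text{ and }a\in K_m.
\end{equation*}

\begin{lem} \label{ModelLem}
Let $m_n\to\infty$ and let $(\rho_n,\tau_n)$ be an $m_n$-model in a group $G_n$.
For $a\in L$ and $w\in\mathbb{F}$, put $\psi_n(aw)=\rho_n(a)\tau_n(w)$
if $a\in K_{m_n+1}$, and $\psi_n(aw)=e$ otherwise.
Then $(\psi_n:\Gamma\to G_n)$ is a partial homomorphism.
\end{lem}

\begin{proof}
Consider those $w\in\mathbb{F}$ such that, for each $b\in L$,
we have $\tau_n(w)\rho_n(b)\tau_n(w)^{-1}=\rho_n(wbw^{-1})$ for all large $n$.
They include $S$ and are closed under products and inverses,
so they exhaust $\mathbb{F}$.
Hence, given $a,b\in L$ and $w,w'\in\mathbb{F}$, for all large $n$:
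\begin{equation*}
\psi_n(aw)\psi_n(bw')=\rho_n(a)\rho_n(wbw^{-1})\tau_n(ww')=\psi_n(awbw').\qedhere
\end{equation*}
\end{proof}

\begin{propn} \label{LocStabProp}
$\Gamma$ is locally stable.
\end{propn}

\begin{proof}
Let $\phi_n:\Gamma\to\Sym(k_n)$, $n\geq 1$, be an almost-homomorphism.
First fix $m$. Lemma \ref{FiniteLem} gives homomorphisms
$\rho_{m,n}:K_{m+1}\to\Sym(k_n)$ with $\rho_{m,n}(a)\approx\phi_n(a)$
for all $a\in K_{m+1}$.
Let $s\in S$. By (\ref{InnerEqn}) the element $u=c_{s,m}^{-1}s$ centralizes $K_m$,
so for $a\in K_m$:
\begin{equation*}
\phi_n(u)\rho_{m,n}(a)\approx\phi_n(ua)=\phi_n(au)\approx\rho_{m,n}(a)\phi_n(u).
\end{equation*}
Lemma \ref{CommLem} gives $v_{s,n}\approx\phi_n(u)$ commuting with $\rho_{m,n}(K_m)$.
Define the homomorphism $\tau_{m,n}:\mathbb{F}\to\Sym(k_n)$ on the basis by:
\begin{equation*}
\tau_{m,n}(s)=\rho_{m,n}(c_{s,m})\,v_{s,n}.
\end{equation*}
Then $\tau_{m,n}(s)\approx\phi_n(c_{s,m})\phi_n(u)\approx\phi_n(s)$.
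Moreover $\tau_{m,n}(s)$ conjugates $\rho_{m,n}(K_m)$ exactly as $\rho_{m,n}(c_{s,m})$ does,
so $(\rho_{m,n},\tau_{m,n})$ is an $m$-model, by (\ref{InnerEqn}).

Now we let $m$ grow slowly with $n$.
Let $m_n$ be the largest $m\leq n$ for which $\rho_{m,n}$ and $\tau_{m,n}$
are within distance $1/m$ of $\phi_n$ at every element of $K_{m+1}$ and of $S$, respectively.
The value $m=1$ always qualifies, and each fixed $m$ qualifies for all large $n$,
so $m_n\to\infty$.
Applying Lemma \ref{ModelLem} to $(\rho_{m_n,n},\tau_{m_n,n})$, we obtain a partial
homomorphism $(\psi_n)$ with $\psi_n(g)\approx\phi_n(g)$ for all $g\in L\cup S$.
This set generates $\Gamma$, so $(\psi_n)$ is close to $(\phi_n)$.
\end{proof}

\begin{propn} \label{LEFProp}
$\Gamma$ is LEF.
\end{propn}

\begin{proof}
As $\mathbb{F}$ is residually finite, there are homomorphisms $q_n:\mathbb{F}\to Q_n$
to finite groups such that each $w\neq e$ has $q_n(w)\neq e$ for all large $n$.
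By (\ref{InnerEqn}), the formulae $\rho_n(a)=(a,e)$ and $\tau_n(s)=(c_{s,n},q_n(s))$
define an $n$-model in the finite group $G_n=K_{n+1}\times Q_n$.
Let $(\psi_n)$ be given by Lemma \ref{ModelLem}.
If $aw\neq e$, then $\psi_n(aw)\neq e$ for all large $n$:
its second coordinate is $q_n(w)$, and if $w=e$ its first coordinate is $a$.
Composing with the regular action of $G_n$, in which nontrivial elements fix no point,
we obtain a separating partial homomorphism.
\end{proof}

\section{Symmetric enrichments of a free group} \label{EnrichSect}

Let $\mathbb{F}$ be free on $\{s,t\}$. Given $\sigma\in\Sym(\mathbb{Z})$,
let $\mathbb{F}$ act on $\mathbb{Z}$ by $s(x)=\sigma(x)$ and $t(x)=x+1$,
and hence on $\FSym(\mathbb{Z})$ by conjugation. Set:
\begin{equation*}
\Gamma_\sigma=\FSym(\mathbb{Z})\rtimes\mathbb{F}.
\end{equation*}
The transpositions $a_i=(i\;\;i+1)=t^ia_0t^{-i}$ generate $\FSym(\mathbb{Z})$,
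so $\Gamma_\sigma$ is generated by $a_0$, $s$ and $t$.

\begin{proof}[Proof of Theorem \ref{MainThm}]
\emph{Each $\Gamma_\sigma$ is locally stable and LEF.}
Any finite subset of $\FSym(\mathbb{Z})$ lies in $\Sym(I)$ for some finite
$I\subseteq\mathbb{Z}$; in particular $\FSym(\mathbb{Z})$ is locally finite.
Any $\pi\in\Sym(\mathbb{Z})$ agrees on $I$ with some permutation $c$
of the finite set $I\cup\pi(I)$, and then $\pi a\pi^{-1}=cac^{-1}$ for all $a\in\Sym(I)$.
So Theorem \ref{CritThm} applies.

\emph{No $\Gamma_\sigma$ is weakly stable.}
Let $g=[a_0,a_1]\neq e$. Given a homomorphism $\theta$ from $\Gamma_\sigma$
to a finite group, choose $p\geq 1$ with $\theta(t)^p=e$.
Then $\theta(a_1)=\theta(a_{p+1})$, and $a_{p+1}$ commutes with $a_0$, so $\theta(g)=e$.
On the other hand, $\Gamma_\sigma$ has a separating partial homomorphism $(\phi_n)$,
for which $d_{k_n}(\phi_n(g),\id)\to 1$.
This is a separating almost-homomorphism which is close to no sequence of homomorphisms.

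\emph{There are continuum-many isomorphism classes.}
Suppose an isomorphism $\Gamma_\sigma\to\Gamma_{\sigma'}$ sends $(a_0,s,t)$ to $(a_0,s,t)$.
It is then the identity on $\FSym(\mathbb{Z})$,
so $\sigma a_i\sigma^{-1}=\sigma'a_i\sigma'^{-1}$ for all $i$.
Since $\sigma(i)$ is the only point moved by both $\sigma a_{i-1}\sigma^{-1}$
and $\sigma a_i\sigma^{-1}$, we get $\sigma=\sigma'$.
A countable group has only countably many generating triples,
so it is isomorphic to $\Gamma_\sigma$ for only countably many $\sigma$.
As $\Sym(\mathbb{Z})$ has the cardinality of the continuum,
so does the set of isomorphism classes of the $\Gamma_\sigma$.
There are no more finitely generated groups than this in total.
\end{proof}

\begin{rmrk}
\normalfont
The permutation $c$ above may be taken to be even, by multiplying it if necessary by a
transposition supported outside $I\cup\pi(I)$.
So Theorem \ref{CritThm} also applies to the group $\FAlt(\mathbb{Z})$ of finitely supported
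even permutations, and gives the local stability of
$\FAlt(\mathbb{Z})\rtimes\langle t\rangle$.
In \cite[Theorem 1.9]{Brad} this is deduced from the stability of
B.H. Neumann's groups \cite{LeLu}.
\end{rmrk}

\section{Concluding remarks} \label{ConcSect}

The groups $\Gamma_\sigma$ contain nonabelian free subgroups,
whereas Bradford's examples are amenable.
Theorem \ref{MainThm} does not ask for amenability,
but a slightly longer construction provides it.

\begin{propn}
Continuum-many pairwise nonisomorphic finitely generated amenable groups
are locally stable but not weakly stable.
\end{propn}

\begin{proof}
Let $V$ be the group of finite subsets of $\mathbb{Z}$ under symmetric difference,
and let $W=\Sym(3)^V\rtimes V$ be the unrestricted wreath product.
Finitely many elements of $\Sym(3)^V$ are all constant on the parts of some finite
partition of $V$, so $\Sym(3)^V$ is locally finite.
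Local finiteness is preserved by extensions, so $W$ is locally finite too.
The group $\Sym(\mathbb{Z})$ acts on $V$, and hence on $W$.

For $P\subseteq\mathbb{N}$, let $f_P\in\Sym(3)^V$ take the value $(1\;2)$ at those $v$
with $|v|\in P$, and be trivial elsewhere.
Let $\delta\in\Sym(3)^V$ take the value $(2\;3)$ at $\emptyset$, and be trivial elsewhere.
Both are fixed by $\Sym(\mathbb{Z})$, so with $t$ acting as the shift we may form:
\begin{equation*}
L_P=\langle f_P,\delta,V\rangle\rtimes\FSym(\mathbb{Z}),
\qquad \Delta_P=L_P\rtimes\langle t\rangle.
\end{equation*}
Then $L_P$ is countable and locally finite,
and $\Delta_P$ is amenable and generated by $f_P$, $\delta$, $\{0\}$, $a_0$ and $t$.

Any finite subset of $L_P$ lies in the subgroup generated by $f_P$, $\delta$,
the subsets of $I$ and $\Sym(I)$, for some finite $I\subseteq\mathbb{Z}$.
The effect of $\pi\in\Sym(\mathbb{Z})$ on these generators depends only on $\pi|_I$,
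so $t$ acts on $L_P$ by a locally inner automorphism, as do its powers.
By Theorem \ref{CritThm}, $\Delta_P$ is locally stable and LEF.
As in Section \ref{EnrichSect}, $[a_0,a_1]$ dies in every finite quotient,
so $\Delta_P$ is not weakly stable.

Finally, each $v\in V$ is a word in $\{0\}$ and $t$ which does not depend on $P$,
and $v\delta v^{-1}$ commutes with $f_P$ if and only if $|v|\notin P$.
So the relations among the five generators determine $P$,
and we count isomorphism classes as before.
\end{proof}

Bradford's examples are also simple, while all of ours map onto $\mathbb{Z}$.
Our method does not recover his results on topological full groups
or on invariant random subgroups, and we are led to ask the following.

\begin{qu}
Is there a comparably elementary proof that some finitely generated
infinite simple LEF group is locally stable?
\end{qu}

\begin{thebibliography}{99}

\bibitem{ArPa} G. Arzhantseva and L. P\u{a}unescu,
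\emph{Almost commuting permutations are near commuting permutations},
J. Funct. Anal. 269 (2015), 745--757.

\bibitem{ArPa2} G. Arzhantseva and L. P\u{a}unescu,
\emph{Constraint stability in permutations and action traces},
arXiv:2304.07656.

\bibitem{BeLuTh} O. Becker, A. Lubotzky and A. Thom,
\emph{Stability and invariant random subgroups},
Duke Math. J. 168 (2019), 2207--2234.

\bibitem{BradExt} H. Bradford,
\emph{Controlling LEF growth in some group extensions},
arXiv:2201.05052.

\bibitem{Brad} H. Bradford,
\emph{Local permutation stability},
Groups Geom. Dyn. 20 (2026), 627--661; arXiv:2211.15249.

\bibitem{DLV} A. Dogon, A. Levit and I. Vigdorovich,
\emph{Characters of diagonal products and Hilbert--Schmidt stability},
arXiv:2407.11608.

\bibitem{FGS} F. Fournier-Facio, M. Gerasimova and P. Spaas,
\emph{Local Hilbert--Schmidt stability},
arXiv:2307.13155.

\bibitem{GlRi} L. Glebsky and L.M. Rivera,
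\emph{Almost solutions of equations in permutations},
Taiwanese J. Math. 13 (2009), 493--500.

\bibitem{GrigMedy} R. Grigorchuk and K. Medynets,
\emph{On algebraic properties of topological full groups},
Sb. Math. 205 (2014), 843--861.

\bibitem{Gru} K.W. Gruenberg,
\emph{Residual properties of infinite soluble groups},
Proc. London Math. Soc. (3) 7 (1957), 29--62.

\bibitem{JusMon} K. Juschenko and N. Monod,
\emph{Cantor systems, piecewise translations and simple amenable groups},
Ann. of Math. (2) 178 (2013), 775--787.

\bibitem{LazLev} N. Lazarovich and A. Levit,
\emph{Virtually free groups are stable in permutations},
Groups Geom. Dyn. 17 (2023), 1417--1434.

\bibitem{LeLu} A. Levit and A. Lubotzky,
\emph{Uncountably many permutation stable groups},
arXiv:1910.11722.

\bibitem{VerGor} A.M. Vershik and E.I. Gordon,
\emph{Groups that are locally embeddable in the class of finite groups},
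St. Petersburg Math. J. 9 (1998), 49--67.

\bibitem{Willis} J. Willis,
\emph{Local stability and direct limits},
arXiv:2612.44308.

\bibitem{Zheng} T. Zheng,
\emph{On rigid stabilizers and invariant random subgroups of groups of homeomorphisms},
preprint (2019).

\end{thebibliography}

\end{document}
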